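\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb R}
\def\bn{\bar{\nabla}}

\begin{document}
\title[Compactness of $f$-minimal surfaces]{Compactness of $f$-minimal surfaces by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C21}
\keywords{$f$-minimal surface, Bakry-\'Emery Ricci curvature, compactness, two-point maximum principle}

\begin{abstract}
We give a short proof of the theorem of Li and Wei that the closed embedded $f$-minimal surfaces of a given topological type form a compact set when the ambient closed three-manifold has positive Bakry-\'Emery Ricci curvature. For constant $f$ this is the Choi-Schoen theorem. One maximum principle, which comes from the second variation of arc length, gives first the area bound and then the curvature bound. The proof needs neither the Reilly formula nor the Yang-Yau inequality, and no singular limit is formed.
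\end{abstract}

\maketitle

\section{Introduction}

Let $(N^3,g)$ be a closed connected Riemannian manifold with connection $\bn$, and let $f\in C^\infty(N)$. The metric measure space $(N,g,e^{-f}dv)$ has Bakry-\'Emery Ricci curvature
\begin{align*}
Ric_f=Ric+\bn^2f.
\end{align*}
For a surface $M\subset N$ with local unit normal $\nu$, we write $h(X,Y)=\langle\bn_X\nu,Y\rangle$ and $H=\operatorname{tr}h$. The surface is \emph{$f$-minimal} if $H=\langle\bn f,\nu\rangle$, that is, if its mean curvature vector is
\begin{align}\label{fmin}
\vec H=-(\bn f)^\perp .
\end{align}
Minimal surfaces are the case of constant $f$. In $\R^3$ with $f=|x|^2/4$, the same equation defines the self-shrinkers of mean curvature flow.

Choi and Schoen \cite{CS} proved that closed embedded minimal surfaces of fixed topology form a compact set when $Ric>0$. Li and Wei \cite[Theorem 1]{LW} extended this to the weighted setting, and our purpose is to give a simpler proof of their result.

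\begin{thm}[Li-Wei]\label{main}
Suppose that $Ric_f>0$ on the closed manifold $N^3$. Then every sequence of closed embedded $f$-minimal surfaces of one topological type has a subsequence which converges, with multiplicity one and in $C^k$ for all $k\geq2$, to a closed embedded $f$-minimal surface of that type.
\end{thm}

No orientability or two-sidedness is assumed.

The earlier proofs known to us \cite{CS,LW,CMZ1} have two stages. The first bounds the area. One passes to the finite universal cover, shows that the surface separates it, derives an eigenvalue bound from the Reilly formula \cite{CW,MD}, and applies the Yang-Yau inequality \cite{YY}. The second stage takes a limit away from finitely many points, removes its singularities, rules out higher multiplicity, and recovers smooth convergence from Allard's theorem. Higher multiplicity can also be excluded by constructing a positive Jacobi field \cite{CM12,CMZ2,BSW}, and Allard's theorem can be replaced by its smooth version \cite{Wh}. These variants still need the area bound and the singular limit.

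We replace both stages by a maximum principle for $w(x)^4/d(x,y)$, where $w$ is a function on $M$ and the points $x,y$ lie on different sheets of $M$ (Proposition \ref{mp}). This is the only place where $Ric_f>0$ is used. We apply it to three functions $w$. In section 3, a Dirichlet eigenfunction gives the area bound. In section 4, a sum of logarithms shows that sheets separate at least linearly as one moves away from the points of high curvature. A nonflat blow-up limit would have two sheets which separate sublinearly, so the curvature is bounded. Finally, $w=1$ gives multiplicity one. Apart from basic Riemannian geometry and elliptic theory, we quote only two classical facts about minimal surfaces in $\R^3$: the monotonicity formula, and Osserman's description of ends of finite total curvature. Unlike \cite{LW}, we do not obtain an explicit constant in the area bound.

Several of the ideas have precedents. Proposition \ref{mp} is a localized form of Frankel's argument \cite{Fr}, in the style of the two-point maximum principles of Huisken \cite{Hu}, Andrews \cite{An} and Brendle \cite{Br}; see also Naff and Zhu \cite{NZ}. The closest result is due to Colding and Minicozzi \cite{CM26}: the square root of the distance to a proper minimal surface in $\R^3$ is superharmonic on any disjoint minimal surface. Our inequality \eqref{super} is a weighted Riemannian counterpart of theirs. The almost stability of nearby sheets and the use of logarithmic cutoffs are familiar from \cite{CM04}, and a related division of a surface into sheeted and non-sheeted parts appears in \cite{So}. Point selection and blow-up are standard, see \cite{CS,Wh}. What we believe to be new is the way the area bound and the linear separation are deduced from this one inequality.

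\section{A maximum principle on $f$-minimal surfaces}

In this section we fix the notation and prove the main tool. Choose $\kappa>0$ with $Ric_f\geq\kappa g$. The letters $C,c$ stand for positive constants depending only on $(N,g,f)$, and further dependence is shown by a subscript. Let $d$ be the distance in $N$, let $K^N$ be the sectional curvature, and put $C_0=2\max|K^N|+\max|\bn f|$. Fix $r_0\in(0,1]$ so small that $2r_0<\operatorname{inj}(N)$, $4C_0r_0\leq1$, and
\begin{align}\label{hess}
\bn^2\big(\tfrac12d(p,\cdot)^2\big)\geq\tfrac56\,g\quad\text{on }B_{r_0}(p),\text{ for all }p\in N.
\end{align}

Throughout, $M$ is a closed embedded $f$-minimal surface. Its intrinsic distance is $d_M$, with $d_M=\infty$ between different components. Its gradient, area element and $f$-Laplacian are $\nabla$, $d\mu$ and $\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle$. The pairs of points ``on different sheets'' are those in
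\begin{align*}
Z=\{(x,y)\in M\times M:\ x\neq y,\ d_M(x,y)\geq2d(x,y)\}.
\end{align*}
A \emph{curvature scale} is a function $\sigma:M\to[0,r_0]$ which is $1$-Lipschitz for $d_M$ and satisfies $\sigma|h|\leq1$.

\begin{lem}\label{chord}
If $\sigma$ is a curvature scale and $(x,y)\in Z$, then $d_M(x,y)>\sigma(x)/4$.
\end{lem}

\begin{proof}
Otherwise $x$ is joined to $y$ by a unit speed geodesic $\alpha$ of $M$ of length $L=d_M(x,y)\leq\sigma(x)/4$. Along it $\sigma\geq3L$, so $|\bn_{\alpha'}\alpha'|\leq1/(3L)$. By \eqref{hess}, the function $q=\frac12d(x,\alpha)^2$ satisfies $q''\geq\frac56-\frac13=\frac12$. Since $q(0)=q'(0)=0$, we get $d(x,y)^2\geq L^2/2$, and so $(x,y)\notin Z$.
\end{proof}

Small positive constants are curvature scales. Hence $Z$ stays away from the diagonal and is compact. Since $M$ is embedded, $d>0$ on $Z$.

\begin{prop}\label{mp}
Let $\sigma$ be a curvature scale, and let $w\geq0$ be continuous on $M$ and smooth where it is positive. Suppose that $w(x)^4/d(x,y)$ attains a positive maximum over $Z$ at the pair $(x,y)$. If $\Delta_fw+\frac\kappa4w>0$ at $x$, then
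\begin{align*}
d(x,y)>\sigma(x)/8.
\end{align*}
\end{prop}

\begin{proof}
Suppose that $\ell=d(x,y)\leq\sigma(x)/8$. By Lemma \ref{chord} we have $d_M(x,y)>2\ell$, so $(x,y)$ is an interior point of $Z$. Therefore $u=\ell w^4/w(x)^4$ satisfies
\begin{align}\label{touch}
u(x')\leq d(x',y')\quad\text{for all }(x',y')\in M\times M\text{ near }(x,y),
\end{align}
with equality at $(x,y)$. Let $\gamma:[0,\ell]\to N$ be the minimizing geodesic from $y$ to $x$. By the first variation formula, $\gamma'(0)\perp T_yM$ and $\nabla u(x)=\gamma'(\ell)^\top$.

Take an orthonormal basis $e_1,e_2$ of $T_xM$ with $e_1\perp\gamma'(\ell)$. There are parallel orthonormal fields $E_1,E_2$ normal to $\gamma$, and a number $a\in[0,1]$, such that
\begin{align*}
e_1=E_1(\ell),\qquad e_2=aE_2(\ell)+\langle e_2,\gamma'(\ell)\rangle\gamma'(\ell).
\end{align*}
Then $|\nabla u(x)|^2=1-a^2$, and $E_1(0),E_2(0)$ span $T_yM$. Put $b=(1+a)/2$, and let $\varphi_1,\varphi_2$ be the affine functions on $[0,\ell]$ with
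\begin{align*}
\varphi_1(0)=\varphi_2(0)=b,\qquad\varphi_1(\ell)=1,\qquad\varphi_2(\ell)=a.
\end{align*}
For $i=1,2$, vary $\gamma$ so that its endpoints move along the geodesics of $M$ with initial velocities $bE_i(0)$ and $e_i$, and so that the part of the variation field normal to $\gamma$ is $\varphi_iE_i$. By \eqref{touch}, the second variation of length is at least $\nabla^2u(e_i,e_i)$. Summing over $i$ gives
\begin{align*}
\Delta u(x)\leq{}&\frac{(1-a)^2}{2\ell}-\int_0^\ell\sum_i\varphi_i^2K^N(E_i,\gamma')\,ds\\
&+\langle\vec H(x),\gamma'(\ell)\rangle-b^2\langle\vec H(y),\gamma'(0)\rangle .
\end{align*}
By \eqref{fmin}, the second line equals $\langle\nabla f,\nabla u\rangle(x)-(f\circ\gamma)'(\ell)+b^2(f\circ\gamma)'(0)$. The numbers $\varphi_i^2$ and $b^2$ lie in $[a^2,1]$, so replacing them by $1$ costs at most $C_0(1-a^2)$. Hence
\begin{align*}
\Delta_fu(x)\leq\frac{(1-a)^2}{2\ell}+C_0(1-a^2)-\int_0^\ell Ric_f(\gamma',\gamma')\,ds .
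\end{align*}
Since $(1-a)^2\leq1-a^2$, $C_0\leq1/(4\ell)$ and $u(x)=\ell$, we conclude that
\begin{align}\label{super}
\Delta_fu\leq\frac{3|\nabla u|^2}{4u}-\kappa u\quad\text{at }x.
\end{align}
As $u$ is a positive multiple of $w^4$, this says that $\Delta_fw+\frac\kappa4w\leq0$ at $x$, a contradiction.
\end{proof}

\section{Area of $f$-minimal surfaces}

In this section we bound the area and the total curvature of $M$ by its topology. We write $|\cdot|$ for area, $K^M$ for the Gauss curvature, and $K^-=\max\{-K^M,0\}$. Since $H$ is bounded, the Gauss equation $|h|^2=H^2+2K^N-2K^M$ and the Gauss-Bonnet theorem give
\begin{align}\label{GB}
\int_M\big(|h|^2+K^-\big)\,d\mu\leq C\big(|M|+|\chi(M)|\big).
\end{align}

We use the usual interior estimates in the following form. Suppose that $\varepsilon\leq r_0$ and that $|h|\leq2/\varepsilon$ on the intrinsic ball $B^M_{\varepsilon/2}(p)$. Then, in normal coordinates, a neighborhood of $p$ in this ball is a graph of small slope over a disk of radius $c\varepsilon$ in $T_pM$. On this graph, the Schauder estimates for \eqref{fmin} give $|\nabla^jh|\leq C_j\varepsilon^{-j-1}$.

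The next two lemmas are standard; the second is an inequality of Fiala type \cite{Fi}. The distance to the empty set is $\infty$.

\begin{lem}\label{points}
There is a set $S\subset M$ with $\#S\leq C\int_M|h|^2d\mu$ such that $\sigma=\min\{r_0,d_M(\cdot,S)\}$ is a curvature scale.
\end{lem}

\begin{proof}
Starting with $j=1$, put $\sigma_j=\min\{r_0,d_M(\cdot,\{p_1,\dots,p_{j-1}\})\}$. If the set $F_j=\{\sigma_j|h|\geq1\}$ is empty, stop. Otherwise let $p_j$ maximize $|h|$ on $F_j$, and put $\varepsilon_j=1/|h|(p_j)\leq\sigma_j(p_j)$.

The sets $F_j$ decrease, so $\varepsilon_i\leq\varepsilon_j\leq d_M(p_i,p_j)$ for $i<j$. Thus the balls $B_j=B^M_{\varepsilon_j/2}(p_j)$ are disjoint. On $B_j\cap F_j$ we have $|h|\leq1/\varepsilon_j$, and on $B_j\setminus F_j$ we have $|h|<1/\sigma_j\leq2/\varepsilon_j$. By the interior estimates, $|h|\geq1/(2\varepsilon_j)$ on a part of $B_j$ of area $c\varepsilon_j^2$. So $\int_{B_j}|h|^2d\mu\geq c$, and the process stops after choosing at most $C\int_M|h|^2d\mu$ points.
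\end{proof}

\begin{lem}\label{tube}
For every finite set $T\subset M$ and every $\tau>0$,
\begin{align*}
\big|\{d_M(\cdot,T)\leq\tau\}\big|\leq\frac{\tau^2}2\Big(2\pi\,\#T+\int_MK^-d\mu\Big).
\end{align*}
\end{lem}

\begin{proof}
Follow the geodesic from $p\in T$ in the direction $\theta$ for as long as it realizes the distance to $T$, say for $0\leq s\leq s_p(\theta)$. These segments have disjoint interiors and cover $\{d_M(\cdot,T)<\infty\}$. Along them $d\mu=J\,ds\,d\theta$, where $J''=-K^MJ$, $J(0)=0$ and $J'(0)=1$. Hence
\begin{align*}
J(s)\leq s\Big(1+\int_0^{s_p(\theta)}K^-J\Big).
\end{align*}
Integrate over $s\leq\min\{\tau,s_p(\theta)\}$ and over $\theta$, and sum over $p$.
\end{proof}

\begin{prop}\label{area}
We have $|M|+\int_M|h|^2d\mu\leq C(1+|\chi(M)|)$.
\end{prop}

\begin{proof}
Take $S$ and $\sigma$ from Lemma \ref{points}. Let $\delta=4^{-n}\leq r_0$, where the positive integer $n$ will be fixed at the end, and put
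\begin{align*}
E=\{x\in M:\ d(x,y)>\delta/8\text{ whenever }(x,y)\in Z\}.
\end{align*}
Let $S'\subset E$ be a maximal set whose points have mutual intrinsic distance at least $\delta$. Two distinct points of $S'$ are more than $\delta/8$ apart in $N$, whether or not they form a pair in $Z$. So $\#S'\leq C\delta^{-3}$. Put $t=d_M(\cdot,S\cup S')$. By \eqref{GB} and Lemmas \ref{points} and \ref{tube},
\begin{align}\label{growth}
|\{t\leq\tau\}|\leq Q\tau^2\quad\text{for all }\tau>0,\qquad Q=C\big(|M|+|\chi(M)|+\delta^{-3}\big).
\end{align}
The open set $\{t>\delta\}$ is disjoint from $E$ by the maximality of $S'$, and $\sigma\geq\delta$ on it.

We claim that every Lipschitz function $\phi$ supported in $\{t>\delta\}$ satisfies
\begin{align}\label{stab}
\frac\kappa4\int_M\phi^2e^{-f}d\mu\leq\int_M|\nabla\phi|^2e^{-f}d\mu .
\end{align}
If not, some smooth compact domain in $\{t>\delta\}$, possibly without boundary, has lowest Dirichlet eigenvalue less than $\kappa/4$ for $-\Delta_f$. Let $w\geq0$ be a corresponding eigenfunction, extended by zero. Points with $w>0$ are not in $E$, so $w(x)^4/d(x,y)$ has a positive maximum on $Z$. At a maximizing pair, $y$ is a nearest point to $x$ among those with $(x,y)\in Z$. Since $x\notin E$, this gives $d(x,y)\leq\delta/8\leq\sigma(x)/8$, which contradicts Proposition \ref{mp}.

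Now let $\phi=0$ where $t\leq2\delta$, let $\phi=1$ where $t\geq2^{n+1}\delta=2^{1-n}$, and let $\phi=\frac1n\log_2\frac t{2\delta}$ in between. By \eqref{growth}, each of the $n$ regions $\{2^j\delta\leq t\leq2^{j+1}\delta\}$, $1\leq j\leq n$, contributes at most $CQ/n^2$ to $\int_M|\nabla\phi|^2d\mu$. Since $f$ is bounded, \eqref{growth} and \eqref{stab} give
\begin{align*}
|M|\leq|\{\phi<1\}|+\int_M\phi^2d\mu\leq4^{1-n}Q+\frac{CQ}n\leq\frac Cn\big(|M|+|\chi(M)|+\delta^{-3}\big).
\end{align*}
The last constant $C$ does not depend on $n$. Fixing $n\geq2C$ bounds $|M|$, and then \eqref{GB} bounds the total curvature.
\end{proof}

\section{Compactness of the space of $f$-minimal surfaces}

In this section we prove Theorem \ref{main}. The main step is the linear separation of sheets.

\begin{prop}\label{sep}
Let $S$ be as in Lemma \ref{points}, with $\#S=m\geq1$. There is $c_m>0$ such that
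\begin{align*}
d(x_0,y_0)\geq c_m\,d(x_0,S)\quad\text{for all }(x_0,y_0)\in Z\text{ with }d(x_0,S)\leq c_m .
\end{align*}
\end{prop}

\begin{proof}
Let $B=1+\max|\bn f|$. Fix a smooth function $\eta$ on $(0,\infty)$ which equals $\log s+Bs$ for $s\leq r_0$ and is constant for $s\geq2r_0$. For $p\in N$ put $\rho=d(p,\cdot)$ and $G_p=\eta(\rho)$. By \eqref{fmin}, $\Delta_fG_p=\operatorname{tr}_M\bn^2G_p-\langle\bn f,\bn G_p\rangle$. For $0<\rho\leq r_0$ we have
\begin{align*}
\operatorname{tr}_M\bn^2\rho=\frac{2-|\nabla\rho|^2}\rho+O(\rho),\qquad
\operatorname{tr}_M\bn^2\log\rho=\frac{2-2|\nabla\rho|^2}{\rho^2}+O(1).
\end{align*}
Since $|\nabla\rho|\leq1$, it follows that on all of $M\setminus\{p\}$
\begin{align}\label{G}
\Delta_fG_p\geq\frac1\rho-C,\qquad|G_p-\log\rho|\leq C.
\end{align}

We may assume $x_0\notin S$. Number the points $p_1,\dots,p_m$ of $S$ so that the distances $R_j=d(x_0,p_j)$ are nondecreasing. Put $r=d(\cdot,S)$ and
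\begin{align*}
v=1+\sum_{j=1}^m2^j\big(G_{p_j}-G_{p_j}(x_0)\big),\qquad w=\max\{v,0\}.
\end{align*}
Then $w(x_0)=1$, and $w$ vanishes near $S$. We check two further properties of $w$.

First, if $R_1$ is small in terms of $m$, then $\Delta_fw+\frac\kappa4w>0$ wherever $w>0$. Indeed, \eqref{G} gives $\Delta_fv\geq1/r-A$ with $A=2^{m+1}C$, and this is positive where $r<1/A$. Where $r\geq1/A$, \eqref{G} and $R_j\leq\operatorname{diam}N$ give $v\geq2\log(1/R_1)-C_m$, which exceeds $4A/\kappa$ for small $R_1$.

Second, we have
\begin{align}\label{upper}
w^4\leq C_m\,r/R_1 .
\end{align}
To see this, let $p_l$ be a point of $S$ nearest in $N$ to $x\in M\setminus S$, and put $\tau=r(x)/R_1$. From $d(x,p_j)\leq r(x)+R_l+R_j$ we get
\begin{align*}
\frac{d(x,p_j)}{R_j}\leq
\begin{cases}
(\tau+2)R_l/R_1,&j<l,\\
\tau R_1/R_l,&j=l,\\
\tau+2,&j>l.
\end{cases}
\end{align*}
Take logarithms and sum with the weights $2^j$. The coefficient of $\log(R_l/R_1)\geq0$ is $\sum_{j<l}2^j-2^l<0$, so
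\begin{align*}
v(x)\leq C_m+2^l\log\tau+2^{m+1}\log(\tau+2).
\end{align*}
The right side is negative for small $\tau$ and grows logarithmically for large $\tau$. This proves \eqref{upper}.

Now let $(x,y)$ maximize $w(x)^4/d(x,y)$ on $Z$. Proposition \ref{mp} gives $d(x,y)>\sigma(x)/8\geq c\,r(x)$, because $\sigma\geq\min\{r_0,r\}$ and $r\leq\operatorname{diam}N$. By \eqref{upper},
\[
\frac1{d(x_0,y_0)}\leq\frac{w(x)^4}{d(x,y)}\leq\frac{C_m}{R_1}.\qedhere
\]
\end{proof}

We next recall the theorem of Osserman \cite{Os} on ends, in the geometric form due to Jorge and Meeks \cite{JM}; see also \cite[Section 12]{Fa}. \emph{Let $X:\Sigma\to\R^3$ be a complete connected minimal immersion of finite total curvature. Then there is $R_0$ such that, outside a compact set, $\Sigma$ is a finite disjoint union of ends with the following property. Each end projects orthogonally, as a finite covering, onto $\{z\in P:|z|>R_0\}$ for some plane $P$ through the origin, and its slope over $P$ tends to zero at infinity.} In particular the height of the end over $z$ is $o(|z|)$. For nonorientable $\Sigma$, the statement descends from the orientable double cover.

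\begin{lem}\label{ends}
If such an immersion is not flat, then for all large $R$ there are $x,y\in\Sigma$ with
\begin{align*}
|X(x)|\geq R,\qquad d_\Sigma(x,y)\geq R-R_0,\qquad|X(x)-X(y)|=o(R).
\end{align*}
\end{lem}

\begin{proof}
If there were only one end, with only one sheet, then $X^{-1}(B_R)$ would have area $(1+o(1))\pi R^2$, and $\Sigma$ would be a plane by the monotonicity formula. So either some end has at least two sheets, or there are two ends. Choose a unit vector $e$ in the plane of that end, or in the intersection of the planes of the two ends. In both cases there are distinct points $x,y$ lying over $Re$, and their images are within $o(R)$ of $Re$. The open disk of radius $R-R_0$ about $Re$ is evenly covered by the end containing $x$. A path from $x$ of length less than $R-R_0$ stays in the sheet through $x$ over this disk, so it cannot reach $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
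Let $M_i$ be the given sequence, with sets $Z_i$ and $S_i$ as above. By Proposition \ref{area} and Lemma \ref{points}, both $\int_{M_i}|h|^2d\mu$ and $\#S_i$ are bounded.

We first show that $\lambda_i=\max_{M_i}|h|$ is bounded. Suppose that $\lambda_i=|h|(q_i)\to\infty$ along a subsequence, and dilate normal coordinates at $q_i$ by $\lambda_i$. The rescaled surfaces have $|h|\leq1$. By the interior estimates, a subsequence converges smoothly, as pointed immersions, to a complete connected minimal immersion $X:\Sigma\to\R^3$. This limit has finite total curvature, and it is not flat because $|h|=1$ at the base point. We may also assume that $\#S_i=m$ is constant, and that each of the $m$ numbers $\lambda_id(q_i,p)$, $p\in S_i$, converges in $[0,\infty]$. At least one of these limits is finite, since the curvature scale at $q_i$ is at most $1/\lambda_i$.

Fix $R$ larger than twice each finite limit, and so large that the points in Lemma \ref{ends} satisfy
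\begin{align}\label{contra}
2|X(x)-X(y)|<\min\{d_\Sigma(x,y),\,c_mR\},
\end{align}
where $c_m$ comes from Proposition \ref{sep}. Let $x_i,y_i\in M_i$ converge to $x,y$, so that
\begin{align*}
\lambda_id_{M_i}(x_i,y_i)\to d_\Sigma(x,y),\qquad\lambda_id(x_i,y_i)\to|X(x)-X(y)|.
\end{align*}
For large $i$ we then have $(x_i,y_i)\in Z_i$ and $R/(2\lambda_i)\leq d(x_i,S_i)\leq c_m$. Proposition \ref{sep} gives $\lambda_id(x_i,y_i)\geq c_mR/2$, contradicting \eqref{contra}.

Thus a single constant $\sigma>0$ is a curvature scale for every $M_i$. Proposition \ref{mp} with $w=1$ shows that $d>\sigma/8$ on $Z_i$. Consequently $d_{M_i}(x,y)\leq2d(x,y)$ whenever $d(x,y)\leq\sigma/8$. By the interior estimates, every ambient ball of a fixed small radius centered on $M_i$ therefore meets $M_i$ in a single graph, with uniform bounds on all derivatives. By the Arzel\`a-Ascoli theorem, a subsequence converges smoothly and with multiplicity one to a closed embedded $f$-minimal surface $M$. For large $i$ the surface $M_i$ is the graph of a section of the normal bundle of $M$, so the two are diffeomorphic.
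\end{proof}

\end{document}
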